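\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Interpolation without loss of norm]
{Wiener algebras, $L_p$ multipliers and interpolation without loss of norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M_p$ be the Banach algebra of Fourier multipliers of $L_p$, so that $M_1$ is the Wiener algebra $W$.
Liflyand and Trigub proved that piecewise linear interpolation at the integers does not increase the norm in $W(\R)$.
We show that in $M_p(\R^d)$ the best constant in their inequality is $J_p^d$, where
$\log J_p\asymp (p-1)|p-2|/p^3$ uniformly in $1\le p\le\infty$. In particular, the constant in Jodeit's extension theorem
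equals one exactly for $p=1,2,\infty$. We also find all the integrable interpolation kernels that reproduce constants and preserve
the $M_p$ norm. For each $p\ne1,2,\infty$, these are precisely the averages of the functions $|\widehat{\one_\Omega}|^2$, where
$\Omega$ tiles $\R^d$ by integer translations. None of them has a finite first moment.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is what happens to the norm when the coefficients of a trigonometric series are
interpolated by a function of a continuous variable. In the Wiener algebra nothing is lost by simply joining
the points with segments. We place this fact in the scale of multiplier algebras, find the sharp order of the loss
along the whole scale, and describe the methods of interpolation for which there is no loss. Some notation comes first.

Let $e(x)=e^{2\pi ix}$, $\T=\R/\Z$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. If $m$ is a bounded function on a
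locally compact abelian group $\Gamma$, the operator $T_m$ acts on functions on the dual group by $\widehat{T_mf}=m\widehat f$. We set
\begin{equation}\label{Mp}
M_p(\Gamma):=\bigl\{m:\ \|m\|_{M_p}:=\|T_m\|_{L_p\to L_p}<\infty\bigr\}.
\end{equation}
Thus $M_1(\R^d)$ is the Wiener algebra $W(\R^d)$ of Fourier transforms of finite measures, $M_1(\Z^d)$ consists of the coefficient
sequences of Fourier--Stieltjes series, and $M_2=L_\infty$. The Fourier transforms of integrable functions form the ideal $W_0\subset W$.
Since $M_p=M_{p'}$ isometrically when $\frac1p+\frac1{p'}=1$, all proofs will be given for $1\le p\le2$. The dependence on $p$ will be measured by
\begin{equation}\label{omega}
\omega(p):=\frac{(p-1)|p-2|}{p^3}=\omega(p'),\qquad \omega(\infty):=0.
\end{equation}

A function $\phi\in C(\R^d)\cap L_1(\R^d)$ will be called a {\it cardinal kernel} if
\begin{equation}\label{card}
\phi(0)=1,\qquad \phi(k)=0\quad(k\in\Z^d\setminus\{0\}),\qquad \sum_{k\in\Z^d}\phi(\xi-k)=1\quad\text{a.e.}
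\end{equation}
For a bounded sequence $c=\{c_k\}$, we put
\begin{equation}\label{E}
E_\phi c(\xi):=\sum_{k\in\Z^d}c_k\phi(\xi-k),\qquad
J_p(\phi):=\sup_{\|c\|_{M_p(\Z^d)}\le1}\|E_\phi c\|_{M_p(\R^d)}.
\end{equation}
The series converges absolutely almost everywhere. The last condition in (\ref{card}) says that constants are reproduced, and it gives $J_p(\phi)\ge1$.
The basic example is $\Lambda(\xi)=(1-|\xi|)_+$. The kernel $\Lambda(\xi_1)\cdots\Lambda(\xi_d)$ produces the piecewise (multi)linear
interpolant $\ell_c$, and we write $\ell_f$ when $c_k=f(k)$. We abbreviate $J_p:=J_p(\Lambda)$.

A {\it tile} is a measurable set $\Omega\subset\R^d$ with $\sum_{k\in\Z^d}\one_\Omega(x+k)=1$ a.e. A {\it tile kernel} is a function
\begin{equation}\label{tile}
\phi(\xi)=\int\bigl|\widehat{\one_\Omega}(\xi)\bigr|^2\,dP(\Omega),
\end{equation}
where $P$ is a Borel probability measure on the set of tiles, metrized by $|\Omega\triangle\Omega'|$.
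The simplest one, with $\Omega=[0,1]$, is $(\sin\pi\xi/\pi\xi)^2$.

Let us recall what is known. Liflyand and Trigub \cite[Theorems 2.1 and 2.3]{LT} proved that $\|c\|_{M_1}$ is the least $W$ norm of an extension of $c$ and that
\begin{equation}\label{LT}
\|\ell_f\|_{W(\R)}\le\|f\|_{W(\R)}.
\end{equation}
In our notation, $J_1=1$. They also showed that $c$ is the coefficient sequence of a Fourier series if and only if $\ell_c\in W_0$; see also the earlier paper
of Goldberg \cite{Go}. Trivially, $J_2=1$. For the other exponents, Jodeit \cite{Jo} proved that $J_p<\infty$. Fig\`a-Talamanca and Gaudry \cite{FG1,FG2} extended multipliers
by a piecewise quadratic formula, which preserves the norm but does not reproduce constants. Large classes of kernels with $J_p(\phi)<\infty$ were found in \cite{ABG,BPW,MM}.
Mohanty and Madan \cite{MM} characterized such kernels for $p=1$ and $p=2$. Their computations show that, for a cardinal kernel, $J_1(\phi)=1$ means that $\phi$ is positive
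definite, and $J_2(\phi)=1$ means that $\phi\ge0$. Finally, Caspers, Parcet, Perrin and Ricard \cite[Theorem B.1]{CPPR} proved that Jodeit's theorem holds with constant one, for all $p$,
if the multiplier norm is replaced by the completely bounded norm. As far as we know, for the norm (\ref{Mp}) and $p\ne1,2,\infty$ it has not been decided whether $J_p=1$,
and no description of the kernels with $J_p(\phi)=1$ has been given.

The results just listed might suggest that $J_p=1$ for all $p$. This is false, and the reason is the following consequence of Theorem \ref{Th1}.

{\bf Criterion.} {\it Fix $p\ne1,2,\infty$. A cardinal kernel satisfies $J_p(\phi)=1$ if and only if it is a tile kernel.}

\noindent Theorem \ref{Th1} is in fact quantitative: any other cardinal kernel loses at least a fixed multiple of $\omega(p)$. Theorem \ref{Th2} shows that piecewise
linear interpolation loses no more than that. It extends (\ref{LT}) to
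$$\|\ell_f\|_{M_p(\R^d)}\le e^{Cd\,\omega(p)}\|f\|_{M_p(\R^d)},\qquad 1\le p\le\infty,\quad d\ge1,$$
and this is sharp, for all $p$ and $d$ at once, apart from the value of the absolute constant $C$.

Section \ref{main} contains the two theorems, their derivation from the estimates proved later, and two applications.
The upper estimates are proved in Section \ref{suf}. There we use a known factorization argument, and the new ingredient is a decomposition of the Fej\'er kernel
into smoothed tiles. The lower estimates, which are the main part of the work, occupy Section \ref{nec}. A few remarks close the paper.

\section{Interpolation in the Wiener and multiplier algebras}\label{main}

Two standard facts will be used repeatedly. The first follows from the Plancherel theorem and Fatou's lemma:
\begin{equation}\label{fatou}
\|m\|_{M_p}\le\liminf_n\|m_n\|_{M_p}\qquad\text{if } m_n\to m \text{ a.e.}
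\end{equation}
Multiplication by the Fej\'er weights $\sigma_n(k)=\prod_i(1-|k_i|/n)_+$ does not increase the $M_p$ norm of a sequence. Hence, by (\ref{fatou}),
it is enough to take finitely supported $c$ in the definition of $J_p(\phi)$. The second fact is the restriction theorem of de Leeuw and Saeki \cite{dL,Sa}:
if $m\in M_p(\Gamma)$ is continuous and $H$ is a closed subgroup of $\Gamma$, then
\begin{equation}\label{restr}
\|m|_H\|_{M_p(H)}\le\|m\|_{M_p(\Gamma)}.
\end{equation}

\subsection{}
The first theorem is a dichotomy for general kernels.

\begin{theorem}\label{Th1}
1) Every tile kernel $\phi$ on $\R^d$ is a cardinal kernel. For all $1\le p\le\infty$ and $c\in M_p(\Z^d)$, the function $E_\phi c$ is a continuous extension of $c$, and
$$\|E_\phi c\|_{M_p(\R^d)}=\|c\|_{M_p(\Z^d)}.$$

2) If a cardinal kernel $\phi$ is not a tile kernel, then there is $\kappa=\kappa(\phi)>0$ such that
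$$J_p(\phi)\ge1+\kappa\,\omega(p),\qquad 1\le p\le\infty.$$
\end{theorem}

\begin{proof}
1) If $\Omega$ is a tile, the functions $e(k\cdot x)$, $k\in\Z^d$, form an orthonormal basis of $L_2(\Omega)$. Hence $\widehat{\one_\Omega}(k)=\delta_{k,0}$ and
$\sum_k|\widehat{\one_\Omega}(\xi-k)|^2=1$ for every $\xi$. The function (\ref{tile}) is therefore nonnegative, continuous and integrable, and it satisfies (\ref{card}) at every point.
By Dini's theorem the series in (\ref{card}) converges locally uniformly, so $E_\phi c$ is continuous. Now (\ref{restr}) gives $\|c\|_{M_p}\le\|E_\phi c\|_{M_p}$.
For the opposite inequality, apply Lemma \ref{fact} with $u=\one_\Omega$, $v=\one_{-\Omega}$, use (\ref{Ntile}), and integrate against $P$.

2) This is Proposition \ref{lower}, since $\omega(p)\le(p-1)(2-p)$ on $[1,2]$.
\end{proof}

The second alternative is easy to recognize.

\begin{lemma}\label{moment}
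Every tile kernel satisfies $\int_{\R^d}|\xi|\,\phi(\xi)\,d\xi=\infty$.
\end{lemma}

\begin{proof}
We use the triangle inequality for covariograms, which is familiar in the theory of random sets. The inverse Fourier transform of (\ref{tile}) is
$K(x)=\int|\Omega\cap(\Omega+x)|\,dP$. Thus
$$1-K(x)=\frac12\int|\Omega\triangle(\Omega+x)|\,dP(\Omega)$$
is nonnegative and subadditive. If the first moment of $\phi$ were finite, $K$ would be differentiable, with $\nabla K(0)=0$. Then
$1-K(x)\le n(1-K(x/n))\to0$ as $n\to\infty$. So $K\equiv1$, contrary to the Riemann--Lebesgue lemma.
\end{proof}

\subsection{}
We turn to piecewise linear interpolation. Inequality (\ref{LT}) is the case $p=d=1$ of the next theorem.

\begin{theorem}\label{Th2}
Let $d\ge1$ and $1\le p\le\infty$. For all $c\in M_p(\Z^d)$ and all continuous $f\in M_p(\R^d)$,
\begin{equation}\label{zig}
\|c\|_{M_p}\le\|\ell_c\|_{M_p}\le J_p^{\,d}\,\|c\|_{M_p},\qquad \|\ell_f\|_{M_p}\le J_p^{\,d}\,\|f\|_{M_p},
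\end{equation}
and $J_p^{\,d}$ is the best constant in both places. There are absolute constants $\kappa_1,\kappa_2>0$ such that
\begin{equation}\label{two}
e^{\kappa_1\omega(p)}\le J_p\le e^{\kappa_2\omega(p)}.
\end{equation}
In particular, the best constant is one for $p=1,2,\infty$, and it grows exponentially with $d$ for every other $p$.
\end{theorem}

\begin{proof}
By Lemma \ref{moment}, $\Lambda$ is not a tile kernel. Since $\omega$ is bounded, Theorem \ref{Th1} gives the lower bound in (\ref{two}).
The upper bound follows from Proposition \ref{upper}, because $\min(p-1,2-p)\le16\,\omega(p)$ on $[1,2]$.

Let $c$ be finitely supported on $\Z^d$, and let $q\in\mathbb N$. Interpolate $c$ linearly in the first variable and restrict the result to
$q^{-1}\Z\times\Z^{d-1}\cong\Z^d$. By Lemma \ref{extra} and (\ref{restr}), the norm is multiplied by at most $J_p$. Doing the same in each variable in turn, we find that
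$c^{(q)}_k=\ell_c(k/q)$ satisfies $\|c^{(q)}\|_{M_p}\le J_p^{\,d}\|c\|_{M_p}$. Let $\phi$ be the tile kernel of the unit cube. By Theorem \ref{Th1} and dilation invariance, the functions
$$(E_\phi c^{(q)})(q\xi)=\sum_k\ell_c(k/q)\,\phi(q\xi-k)$$
obey the same bound. They converge pointwise to $\ell_c(\xi)$ as $q\to\infty$, so $\|\ell_c\|_{M_p}\le J_p^{\,d}\|c\|_{M_p}$ by (\ref{fatou}).
The remaining inequalities in (\ref{zig}) follow from (\ref{restr}).

By Fubini's theorem, the $M_p$ norm is multiplicative on tensor products. The sequences $c\otimes\dots\otimes c$ therefore show that $J_p^{\,d}$ cannot be lowered in the bound for $\ell_c$.
It cannot be lowered in the bound for $\ell_f$ either, since $f=E_\phi c$ has the same norm as $c$ and $\ell_f=\ell_c$.
\end{proof}

\subsection{}
Here are two applications. The first shows that the loss cannot be avoided by choosing a better local formula.

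\begin{theorem}\label{local}
Let $p\ne1,2,\infty$, and let $\phi$ be a cardinal kernel with $\int|\xi|\,|\phi(\xi)|\,d\xi<\infty$, for instance one with compact support.
Then $\|E_\phi c\|_{M_p}>\|c\|_{M_p}$ for some finitely supported $c$. The weight $|\xi|$ cannot be replaced by $|\xi|^s$ with any $0\le s<1$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{Th1} and Lemma \ref{moment}. The tile kernel of the unit cube has finite moments of all orders $0\le s<1$.
\end{proof}

The second carries the criterion of \cite{LT} over to the present setting. Let $M_p^0(\Z^d)$ be the closure in $M_p(\Z^d)$ of the finitely supported sequences,
and let $M_p^0(\R^d)$ be the closure of $W_0$ in $M_p(\R^d)$. For $p=1$ these are the coefficient sequences of Fourier series and $W_0$ itself.

\begin{theorem}\label{crit}
Let $1\le p\le\infty$, let $c$ be bounded, and let $m$ be either $\ell_c$ or $E_\phi c$ with a tile kernel $\phi$. Then $c\in M_p^0(\Z^d)$ if and only if $m\in M_p^0(\R^d)$.
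\end{theorem}

\begin{proof}
The kernels in question belong to $W_0$, so finitely supported sequences are mapped into $W_0$. Conversely, a function in $W_0$ restricts to the Fourier coefficients of an integrable function,
and these lie in $M_p^0(\Z^d)$ by Fej\'er's theorem. We may pass to the closures by Theorems \ref{Th1}, \ref{Th2} and by (\ref{restr}).
\end{proof}

\section{Sufficient conditions}\label{suf}

For $u\in L_1(\R^d)$, let $N_p(u)$ be the norm of the map $\{a_n\}\mapsto\sum_na_nu(\cdot+n)$ from $l_p(\Z^d)$ to $L_p(\R^d)$.
The integer translates of a tile are essentially disjoint, so
\begin{equation}\label{Ntile}
N_p(u)=\|u\|_p\qquad\text{if $u$ vanishes outside a tile.}
\end{equation}
The following lemma is a form of the factorization argument of Fig\`a-Talamanca and Gaudry, developed further in \cite{ABG,MM}. We include the proof because the constant matters.

\begin{lemma}\label{fact}
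If $u,v\in L_1(\R^d)$ and $c$ is finitely supported, then
$$\Bigl\|\sum_kc_k(\widehat u\,\widehat v)(\cdot-k)\Bigr\|_{M_p}\le N_p(u)\,N_{p'}(v)\,\|c\|_{M_p}.$$
\end{lemma}

\begin{proof}
The symbol on the left is the Fourier transform of $\mu\cdot(u*v)$, where $\mu(x)=\sum c_ke(k\cdot x)$. For $f,g\in C_c(\R^d)$ and $s\in\R^d$, consider the periodic functions
$$F_s(x)=\sum_nf(x+n)u(s-x-n),\qquad G_s(x)=\sum_ng(x+n)v(x+n-s).$$
Integrating first in $s$, we see that $\|F\|_p\le N_p(u)\|f\|_p$ and $\|G\|_{p'}\le N_{p'}(v)\|g\|_{p'}$, where the norms of $F$ and $G$ are taken over $(s,x)\in\R^d\times\T^d$. Unfolding the sums gives
$$\int_{\R^d}\int_{\T^d}(T_cF_s)\,G_s\,dx\,ds=\int_{\R^d}\int_{\R^d}\mu(x-y)\,(u*v)(x-y)\,f(y)g(x)\,dy\,dx.$$
By H\"older's inequality, the left side is at most $\|c\|_{M_p}\|F\|_p\|G\|_{p'}$ in modulus.
\end{proof}

\begin{proposition}\label{upper}
There is an absolute constant $C$ such that $\log J_p\le C\min(p-1,2-p)$ for $1\le p\le2$.
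\end{proposition}

\begin{proof}
First take $u=v$ with $\widehat u=\Lambda^{1/2}$. This function is bounded, and
$$u(x)=\frac1{2\pi x}\int_0^1\frac{\sin2\pi x\xi}{\sqrt{1-\xi}}\,d\xi=O(|x|^{-3/2}).$$
Hence $N_1(u),N_\infty(u)\le C_1$ for some $C_1\ge1$. Also $N_2(u)=1$, since $\sum_k|\widehat u(\xi-k)|^2=1$. By the Riesz--Thorin theorem, $N_p(u)$ and $N_{p'}(u)$ are at most $C_1^{2/p-1}$.
Lemma \ref{fact} gives $J_p\le C_1^{2(2-p)}$.

Near $p=1$ we need a different representation of the Fej\'er kernel $K(x)=(\sin\pi x/\pi x)^2$, for which $\widehat K=\Lambda$. Below, $\sum'$ runs over the integers $n\ne0,-1$, and
$$\Omega_{n,s}=(s-1,0)\cup(n,n+s),\qquad 0<s<1.$$
Each $\Omega_{n,s}$ is a tile.

\begin{lemma}\label{fejer}
There are bounded nonnegative functions $g$ and $g_{n,s}$, vanishing outside $[0,1]$, such that $\|g_{n,s}\|_\infty\le Cn^{-2}$ and
\begin{equation}\label{dec}
K=g*\one_{(-1,0)}+{\sum_n}'\int_0^1g_{n,s}*\one_{\Omega_{n,s}}\,ds\qquad\text{a.e.}
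\end{equation}
\end{lemma}

\begin{proof}
Put $K_n(x)=K(x+n)$ for $0\le x\le1$. On $(0,1)$,
\begin{equation}\label{der}
K_n'(x)=2K_n(x)\Bigl(\pi\cot\pi x-\frac1{x+n}\Bigr)=\frac{\sin2\pi x}{\pi(x+n)^2}-\frac{2\sin^2\pi x}{\pi^2(x+n)^3}.
\end{equation}
Let $n\ne0,-1$. The expression in parentheses is strictly decreasing, since $|x+n|\ge1$. So $K_n$ first increases from $0$ to its maximum $h_n$ and then decreases to $0$.
Let $\alpha_n$ and $\beta_n$ be the positive and negative parts of $K_n'$, extended by zero outside $[0,1]$. Both have integral $h_n$ and are $O(n^{-2})$,
while $h_n\ge K_n(\frac12)=\pi^{-2}(n+\frac12)^{-2}$. Moreover, $\alpha_n(a)\beta_n(b)\ne0$ implies $a<b$.

Differentiating $\sum_{n\in\Z}K_n=1$, we see that the two expressions
$$g:=K_{-1}'-{\sum_n}'\beta_n=-K_0'-{\sum_n}'\alpha_n$$
agree on $[0,1]$. We claim that $g\ge0$. Since $K_n(1-x)=K_{-1-n}(x)$, we have $g(1-x)=g(x)$, so we may assume $0<x\le\frac12$.
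Then (\ref{der}) shows that $K'_{-1}(x)>0$ and $\beta_n(x)=0$ for $n\le-2$. If $x\le\frac14$, then $\pi\cot\pi x\ge\pi$, and $\beta_n(x)=0$ for $n\ge1$ too. If $\frac14\le x\le\frac12$, the last expression in (\ref{der}) gives
$$g(x)\ge\frac{2\sin^2\pi x}{\pi^2}\Bigl(\frac1{(1-x)^3}-\sum_{n\ge1}\frac1{n^3}\Bigr)>0,$$
because $(1-x)^{-3}\ge\frac{64}{27}$. This proves the claim.

Next, for noninteger $z$,
\begin{align*}
K(z)&=\int_0^1g(a)\one_{(a-1,a)}(z)\,da\\
&\quad+{\sum_n}'\frac1{h_n}\int_0^1\!\!\int_0^1\alpha_n(a)\beta_n(b)\,\one_{(b-1,a)\cup(a+n,b+n)}(z)\,da\,db.
\end{align*}
Indeed, let $0<x<1$. At $z=x$ the right side is $\int_x^1(g+\sum'\alpha_n)=K_0(x)$. At $z=x-1$ it is $\int_0^x(g+\sum'\beta_n)=K_{-1}(x)$. At $z=x+n$, $n\ne0,-1$, it is
$h_n^{-1}\int_0^x\alpha_n\int_x^1\beta_n=K_n(x)$. Substituting $b=a+s$, we obtain (\ref{dec}) with $g_{n,s}(a)=h_n^{-1}\alpha_n(a)\beta_n(a+s)$.
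\end{proof}

To finish, put $D_r=\|g\|_r+\sum'_n\int_0^1\|g_{n,s}\|_r\,ds$. Lemma \ref{fact} and (\ref{Ntile}), applied to each term of (\ref{dec}), give $J_p\le D_p$.
All terms of (\ref{dec}) are nonnegative and tiles have measure one, so $D_1=\int K=1$. Also $1\le D_\infty<\infty$. By H\"older's inequality,
$$J_p\le D_1^{1/p}D_\infty^{1/p'}\le D_\infty^{\,p-1}.$$
Together with the first estimate, this proves the proposition.
\end{proof}

\section{Necessary conditions}\label{nec}

Throughout this section $\phi$ is a cardinal kernel on $\R^d$, $E=E_\phi$ and $J=J_p(\phi)$. Finite groups carry the counting measure, and $\Z_N=\Z/N\Z$.
We first show that the constant $J$ controls much more than its definition says. The next lemma rests on the classical device of Riesz products.

\begin{lemma}\label{extra}
Let $1\le p\le2$, and let $\Gamma$ be $\Z^s$ or a finite abelian group. For $c\in M_p(\Z^d\times\Gamma)$, put $Ec(\xi,j)=\sum_kc(k,j)\phi(\xi-k)$. Then
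$$\|Ec\|_{M_p(\R^d\times\Gamma)}\le J\,\|c\|_{M_p(\Z^d\times\Gamma)}.$$
\end{lemma}

\begin{proof}
Let $\Gamma=\Z^s$. As before, we may assume that $c$ is finitely supported. For $L\in\mathbb N$, put
$$\iota_L(j)=(Lj_1+\dots+L^sj_s,0,\dots,0)\in\Z^d,\qquad \pi_L(k,j)=k+\iota_L(j).$$
Choose $n$ so that $c$ is supported in the box $\{u\in\Z^{d+s}:\max|u_i|<n\}$. For $L\ge2n$ the map $\pi_L$ is injective on this box. Define $c_L$ on $\Z^d$ by $c_L(\pi_Lu)=c(u)$ for $u$ in the box,
and by zero elsewhere. Consider the operator $V:L_p(\T^d)\to L_p(\T^{d+s})$ with kernel
$$\sum_u\sigma_n(u)\,e(u\cdot z-\pi_Lu\cdot t),\qquad z\in\T^{d+s},\ t\in\T^d.$$
For fixed $t$ this is a translate of the Fej\'er kernel, so it is nonnegative and has integral one in $z$. By injectivity it also has integral one in $t$. Hence $V$ and $V^*$ are contractions in $L_p$.
Comparing Fourier coefficients gives $T_{c_L}=V^*T_{c/\sigma_n^2}V$. Letting $L\to\infty$ and then $n\to\infty$, we obtain
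$$\limsup_{L\to\infty}\|c_L\|_{M_p}\le\|c\|_{M_p}.$$

Now consider the symbol on $\R^d\times\Z^s$ given by
$$m_L(\xi,j)=(Ec_L)(\xi+\iota_L(j))=\sum_{k,j'}c(k,j')\,\phi\bigl(\xi-k+\iota_L(j-j')\bigr).$$
Its operator is $T_{Ec_L}\otimes I$ conjugated by the measure preserving map $(t,y)\mapsto(t,y+(Lt_1,\dots,L^st_1))$ of $\R^d\times\T^s$.
Therefore $\|m_L\|_{M_p}\le J\|c_L\|_{M_p}$. Since $\sum_k|\phi(\xi-k)|<\infty$ a.e., the terms with $j'\ne j$ tend to zero a.e.\ as $L\to\infty$. So $m_L\to Ec$ a.e., and (\ref{fatou}) applies.

A finite $\Gamma$ is a quotient of some $\Z^s$, and its dual $G$ is then a subgroup of $\T^s$. Lift the symbols from $\Gamma$ to $\Z^s$. The lifted operators act on each coset of $G$
as the original ones do. Thus lifting preserves norms, and it commutes with $E$.
\end{proof}

For $p<2$, several operators can be treated together with the same constant.

\begin{lemma}\label{column}
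Let $1\le p<2$, let $G$ be a finite abelian group, and let $c_1,\dots,c_r\in M_p(\Z^d\times\widehat G)$. Suppose that $\sum_i\|T_{c_i}f\|_p^p\le H\|f\|_p^p$ for all $f\in L_p(\T^d\times G)$. Then
$$\sum_{i=1}^r\|T_{Ec_i}f\|_p^p\le J^pH\|f\|_p^p,\qquad f\in L_p(\R^d\times G).$$
\end{lemma}

\begin{proof}
Let $Q>r$ be an odd prime, and put $\varepsilon=Q^{1/2-1/p}$. Let $U_i$ be the operator on $\Z_Q$ with symbol $j\mapsto e(ij^2/Q)$, where $i$ is an integer index.
(These operators give the standard mutually unbiased bases.) They are unitary on $l_2$, and $U_{i'}^*U_i=U_{i-i'}$.
If $Q\nmid i$, the kernel of $U_i$ is a normalized Gauss sum and has constant modulus $Q^{-1/2}$. For such $i$ we get $\|\varepsilon U_i\delta_0\|_p=1$ and, by the Riesz--Thorin theorem,
$\|U_i\|_{l_p\to l_{p'}}\le\varepsilon$. Since $\varepsilon\|x\|_p\le\|x\|_2\le\|x\|_p$ on $\Z_Q$, any vectors $x_1,\dots,x_r$ satisfy
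\begin{align}\label{row}
\Bigl\|\varepsilon\sum_iU_ix_i\Bigr\|_p^2\le\Bigl\|\sum_iU_ix_i\Bigr\|_2^2
&\le\sum_i\|x_i\|_p^2+\varepsilon\sum_{i\ne i'}\|x_i\|_p\|x_{i'}\|_p\\
&\le(1+r\varepsilon)\Bigl(\sum_i\|x_i\|_p^p\Bigr)^{2/p}.\notag
\end{align}
Let $S$ be the shift on $\Z_r$, and consider the multiplier operator
$$T=\varepsilon\sum_{i=1}^rT_{c_i}\otimes S^i\otimes U_i\qquad\text{on }(\T^d\times G)\times\Z_r\times\Z_Q.$$
Applying (\ref{row}) in the last variable and then the hypothesis, we get $\|T\|^p\le(1+r\varepsilon)^{p/2}H$. By Lemma \ref{extra}, the operator
$T'=\varepsilon\sum_iT_{Ec_i}\otimes S^i\otimes U_i$ has norm at most $J\|T\|$. The terms of $T'(f\otimes\delta_0\otimes\delta_0)$ have disjoint supports in $\Z_r$. Hence
$$\sum_i\|T_{Ec_i}f\|_p^p=\|T'(f\otimes\delta_0\otimes\delta_0)\|_p^p\le J^p(1+r\varepsilon)^{p/2}H\|f\|_p^p.$$
Since $p<2$, we have $\varepsilon\to0$ as $Q\to\infty$.
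\end{proof}

Next we construct two functionals whose common near-maximizers are very rigid. Let $N$ be odd, $G=\Z_N^d$ and $n=N^d$. For $f$ on $\T^d\times G$ or $\R^d\times G$, and $j\in\Z^d$, put
$$f_j(t)=\sum_{y\in G}f(t,y)\,e(j\cdot y/N).$$
Let $\chi(y)=n^{-1/p}e(y\cdot y/N)$, and let $\chi*f$ denote convolution in $y$ only. The translates of $\chi$ are mutually orthogonal, because $N$ is odd. So, for vectors $x$ on $G$,
\begin{equation}\label{chirp}
\|\chi*x\|_p\le n^{1/p-1/2}\|\chi*x\|_2=\|x\|_2,\qquad \|\chi*\delta_y\|_p=1.
\end{equation}
A function on $\T^d\times G$ will be called {\it pure} if it has the form $\theta\,\delta_{\psi(t)}(y)$, where $\psi:\T^d\to G$ is measurable and $\theta$ is a constant of modulus one.

\begin{lemma}\label{rigid}
There is a constant $C$, depending only on $n$, with the following property. If $1<p<2$ and $\|f\|_{L_p(\T^d\times G)}=1$, then there are $\rho\in[0,1]$, $\eta\ge0$ and a pure function $f^*$ such that
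\begin{align}
\|\chi*f\|_p^p&\le1-\tfrac12(2-p)\rho^2,\label{ra}\\
\Bigl|\int_{\T^d}f_0\Bigr|^p&\le1+(p-1)\bigl(C\rho^{1/4}-\eta^2/C\bigr),\label{rb}\\
\|f-f^*\|_p&\le C(\rho+\eta).\label{rc}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi(t)$ be the first point, in a fixed ordering of $G$, at which $|f(t,\cdot)|$ is largest. Put
$$a(t)=f(t,\psi(t)),\qquad \rho=\|f-a\delta_\psi\|_p,\qquad \mu=\int f_0,\qquad \eta=\|f_0-\mu\|_p.$$
Where $f(t,\cdot)\ne0$, let $x=f(t,\cdot)/\|f(t,\cdot)\|_p$, $u_y=|x_y|^p$ and $\tau=1-\max_yu_y$. For the probability measure $d\nu=\|f(t,\cdot)\|_p^p\,dt$ we have $\int\tau\,d\nu=\rho^p$.

Since $\sum u_y=1$,
$$\|x\|_2^p=\Bigl(\sum_yu_y^{2/p}\Bigr)^{p/2}\le(1-\tau)^{1-p/2}\le1-\tfrac12(2-p)\tau.$$
Integrating against $\nu$ and using (\ref{chirp}) and $\rho^p\ge\rho^2$, we get (\ref{ra}).

For $0<u\le1$,
$$u^{1/p}-u=u^{1/p}(1-u^{1/p'})\le(p-1)u^{1/2}\log\frac1u\le4(p-1)u^{1/4}(1-u^{1/4}).$$
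Each $u_y$ is either equal to $1-\tau$ or at most $\tau$. In both cases the right side is at most $4(p-1)\tau^{1/4}$. Summing over $y$ gives $1\le\|x\|_1\le1+4n(p-1)\tau^{1/4}$, and so
$\|x\|_1^p\le\|x\|_1^2\le1+24n^2(p-1)\tau^{1/4}$. Integrating against $\nu$ and using Jensen's inequality, we obtain
\begin{equation}\label{f0}
\|f_0\|_p^p\le1+24n^2(p-1)\rho^{1/4}.
\end{equation}
We now use the sharp uniform convexity inequality for $L_p$, $1<p\le2$ (see \cite{BCL}):
$$\|X+Y\|_p^2+\|X-Y\|_p^2\ge2\|X\|_p^2+2(p-1)\|Y\|_p^2.$$
Take $X=\frac12(f_0+\mu)$ and $Y=\frac12(f_0-\mu)$. Since $\|X\|_p\ge|\mu|$, it follows that $\|f_0\|_p^2-|\mu|^2\ge\frac12(p-1)\eta^2$.
We have $\|f_0\|_p\le n$, and the derivative of $s^{p/2}$ is at least $\frac1{2n}$ on $(0,n^2]$. Therefore $|\mu|^p\le\|f_0\|_p^p-\frac1{4n}(p-1)\eta^2$. With (\ref{f0}), this gives (\ref{rb}).

Finally, $\|f_0-a\|_p\le n\rho$, so $\|f-\mu\delta_\psi\|_p\le(n+1)\rho+\eta$. The same quantity bounds $\bigl|1-|\mu|\bigr|$, because $\|f\|_p=1$.
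Writing $\mu=|\mu|\theta$ with $|\theta|=1$, we get (\ref{rc}) with $f^*=\theta\delta_\psi$.
\end{proof}

Tiles enter through the following lemma. Let $\mathcal P$ be the set of all positive definite functions $w$ on the discrete group $\Q^d$ with $w(0)=1$.

\begin{lemma}\label{hull}
Suppose that $\phi|_{\Q^d}$ lies in the closed convex hull of $\{|w|^2:w\in\mathcal P\}$ in the topology of pointwise convergence. Then $\phi$ is a tile kernel.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact metrizable group dual to $\Q^d$. The natural map $\R^d\to\Sigma$ is a continuous injection, and it identifies $\R^d$, with its Borel sets, with a $\sigma$-compact subgroup of $\Sigma$.
By Bochner's theorem, $\mathcal P$ is identified with the compact set of probability measures $\nu$ on $\Sigma$. By compactness, the hypothesis gives a probability measure $P$ on this set such that
\begin{equation}\label{bary}
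\phi(\xi)=\int|\widehat\nu(\xi)|^2\,dP(\nu),\qquad\xi\in\Q^d.
\end{equation}
In particular, $\phi$ is positive definite on $\Q^d$. Being continuous, it is the Fourier transform of a probability measure on $\R^d$.

Put $\nu_s(B)=\nu(B+s)$ for $s\in\Sigma$. The measure $\iint\nu_s\,d\nu(s)\,dP(\nu)$ has Fourier transform (\ref{bary}), so by uniqueness it is concentrated on $\R^d$.
Thus $\nu_s(\R^d)=1$ for almost all pairs $(\nu,s)$. Since $|\widehat{\nu_s}|=|\widehat\nu|$, we may replace $P$ by the distribution of $\nu_s$.
After this, almost every $\nu$ is a measure on $\R^d$, and (\ref{bary}) holds for all $\xi\in\R^d$ by continuity.

By (\ref{card}), almost every $\nu$ has $\widehat\nu(k)=0$ for all $k\in\Z^d\setminus\{0\}$. Its image on $\T^d$ is then the Lebesgue measure.
Hence $d\nu=h\,dx$, where $h\ge0$ and $\sum_kh(x+k)=1$ a.e. By (\ref{card}) and the Plancherel theorem,
$$\int\|h\|_2^2\,dP=\int_{\R^d}\phi=1=\int\|h\|_1\,dP.$$
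As $0\le h\le1$, almost every $h$ satisfies $h^2=h$ and is the indicator of a tile. The map $\nu\mapsto h\in L_1(\R^d)$ is weakly measurable, hence measurable by Pettis' theorem.
So (\ref{bary}) has the form (\ref{tile}).
\end{proof}

We can now prove the lower estimate.

\begin{proposition}\label{lower}
If $\phi$ is not a tile kernel, there is $\kappa>0$ such that $J_p(\phi)\ge1+\kappa(p-1)(2-p)$ for all $1<p<2$.
\end{proposition}

\begin{proof}
We only need to consider those $p$ for which $J\le2$.

1) By Lemma \ref{hull} and the Hahn--Banach theorem, there are $q\in\mathbb N$, points $\xi_i=j_i/q$ with $j_i\in\Z^d$, and numbers $\lambda_i\in\mathbb C$, $1\le i\le r$, such that
$$6\gamma:=\re\sum_i\lambda_i\phi(\xi_i)-S>0,\qquad\text{where}\quad S=\sup_{w\in\mathcal P}\re\sum_i\lambda_i|w(\xi_i)|^2.$$
Multiplying all $\lambda_i$ by a small positive number, we may assume that $|\lambda_i|\le1$ and $\sum|\lambda_i|^2\le3\gamma$.
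Fix an odd $N\ge36\pi\gamma^{-1}\sum_i|j_i|_1$, where $|\cdot|_1$ is the $l_1$ norm, and let $G=\Z_N^d$, $n=N^d$. None of these choices depends on $p$.

For $f\in L_p(\T^d\times G)$, put
$$\Psi(f)=\sum_{i=1}^r\Bigl\|f_{j_i}+\lambda_i\int_{\T^d}f_{j_i}\Bigr\|_p^p,$$
and let $\Psi_0\in[0,4r]$ be the supremum of $\Psi$ over the pure functions. Let $f=\theta\delta_\psi$ be pure, and regard $\psi$ as taking values in $\{0,\dots,N-1\}^d$.
Then $|f_{j_i}|=1$ and $|\int f_{j_i}|=|w(\xi_i)|$, where
$$w(\xi)=\int_{\T^d}e\bigl(q\,\xi\cdot\psi(t)/N\bigr)\,dt$$
belongs to $\mathcal P$. Bounding the $L_p$ norms by the $L_2$ norms and using concavity, we get
$$\Psi(f)\le\sum_i\Bigl(1+(2\re\lambda_i+|\lambda_i|^2)|w(\xi_i)|^2\Bigr)^{p/2}\le r+pS+3\gamma.$$
On the other hand, $|1+z|^p\ge1+p\re z$ by convexity. Therefore
\begin{equation}\label{gap}
\sum_i|1+\lambda_i\phi(\xi_i)|^p\ge r+pS+6\gamma\ge\Psi_0+3\gamma.
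\end{equation}

2) We claim that there are $A_0,B_0>0$, independent of $p$, such that, with $A=\frac{A_0}{2-p}$ and $B=\frac{B_0}{p-1}$, every $f\in L_p(\T^d\times G)$ satisfies
\begin{equation}\label{torus}
A\|\chi*f\|_p^p+B\Bigl|\int f_0\Bigr|^p+\Psi(f)\le H\|f\|_p^p,\qquad H:=A+B+\Psi_0+\gamma.
\end{equation}
Let $\|f\|_p=1$, and take $\rho,\eta,f^*$ from Lemma \ref{rigid}. On the unit ball $\Psi$ is Lipschitz with constant $8rn^2$. So (\ref{rc}) gives $\Psi(f)\le\Psi_0+C'(\rho+\eta)$, with $C'$ independent of $p$.
By (\ref{ra}) and (\ref{rb}), the left side of (\ref{torus}) is at most
$$A+B+\Psi_0+\Bigl(C'\eta-\frac{B_0}C\eta^2\Bigr)+\Bigl(C'\rho+CB_0\rho^{1/4}-\frac{A_0}2\rho^2\Bigr).$$
Choose $B_0$ so that the first bracket is at most $\gamma/2$ for all $\eta\ge0$. Then choose $A_0$ so that the second is at most $\gamma/2$ for all $\rho\in[0,1]$. This proves (\ref{torus}).

3) Inequality (\ref{torus}) has the form required in Lemma \ref{column}. Indeed, $f\mapsto\chi*f$ is a multiplier operator whose symbol does not depend on $k\in\Z^d$.
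Since $E1=1$, its extension is again $f\mapsto\chi*f$. Further, for $c\in M_p(\Z^d)$ and $j\in\Z^d$, the map
$$f\mapsto n^{-1/p}e(-j\cdot y/N)\,(T_cf_j)(t)$$
is a multiplier operator on $\T^d\times G$. The image of $f$ has norm $\|T_cf_j\|_p$, and the extension is obtained by replacing $c$ with $Ec$.
We use this with $c=\delta_0$, $j=0$, and with $c=1+\lambda_i\delta_0$, $j=j_i$. Lemma \ref{column} then gives
\begin{equation}\label{line}
A\|\chi*f\|_p^p+B\|T_\phi f_0\|_p^p+\sum_i\|T_{1+\lambda_i\phi}f_{j_i}\|_p^p\le J^pH\|f\|_p^p
\end{equation}
for all $f\in L_p(\R^d\times G)$.

4) We test (\ref{line}) on
$$f(t,y)=h_R(t)\,\delta_{\psi(t)}(y),\qquad h_R(t)=R^{-d/p}e^{-\pi|t|^2/(pR^2)},$$
where $\psi(t)=\lfloor Nt/q\rfloor\bmod N$, the integer part being taken in each coordinate. Then $\|f\|_p=\|\chi*f\|_p=1$ and $f_0=h_R$. Writing $e_\xi(t)=e(\xi\cdot t)$, we also have
$$\|f_{j_i}-h_Re_{\xi_i}\|_p\le2\pi|j_i|_1/N.$$
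For every continuous $m\in M_p(\R^d)$,
$$\liminf_{R\to\infty}\|T_m(h_Re_\xi)\|_p\ge|m(\xi)|.$$
To see this, pair $T_m(h_Re_\xi)$ with the unit vector $h_R^{p-1}e_\xi$ of $L_{p'}$. By the Plancherel theorem, the result is the average of $m$ against a Gaussian probability density that concentrates at $\xi$.

It follows that $\liminf\|T_\phi f_0\|_p\ge1$. Since $\|1+\lambda_i\phi\|_{M_p}\le1+J\le3$, it also follows that
$$\liminf_{R\to\infty}\|T_{1+\lambda_i\phi}f_{j_i}\|_p\ge|1+\lambda_i\phi(\xi_i)|-6\pi|j_i|_1/N.$$
The function $s^p$ is $6$-Lipschitz on $[0,3]$. So, by the choice of $N$ and by (\ref{gap}), the lower limit of the sum over $i$ in (\ref{line}) is at least $\Psi_0+2\gamma$. We conclude that
$$H+\gamma=A+B+\Psi_0+2\gamma\le J^pH.$$
Now $J^p-1\le3(J-1)$, and $(p-1)(2-p)H\le A_0+B_0+4r+\gamma$. Hence
$$J-1\ge\frac{\gamma\,(p-1)(2-p)}{3(A_0+B_0+4r+\gamma)},$$
as required.
\end{proof}

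\section{Concluding remarks}

The two exceptional exponents in $[1,2]$ can be seen in Lemma \ref{rigid}. For $p=2$ nothing forces $f(t,\cdot)$ to concentrate at one point of $G$, and for $p=1$ nothing forces its size to be constant in $t$.
Accordingly, in terms of the function $K$ with $\widehat K=\phi$, the norm is preserved for $p=1$ when $K\ge0$, and for $p=2$ when $K$ is positive definite.
For $1<p<2$ it is preserved exactly when $K$ is an average of autocorrelations of probability measures. The Fej\'er kernel has the first two properties but not the third.
This parallels the known distinction between doubly nonnegative and completely positive matrices.

The requirement that constants be reproduced cannot be dropped from Theorems \ref{Th1} and \ref{local}. The piecewise quadratic kernel $\Lambda^2$ has compact support and preserves every $M_p$ norm,
as Lemma \ref{fact} shows when $u=v$ is the Fej\'er kernel. However, $\sum_k\Lambda^2(\frac12-k)=\frac12$.

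Theorem \ref{Th2} gives the dependence of the best constant on $d$ exactly, and it gives $\log J_p$ up to absolute factors. We do not know the exact value of $J_p$ for any $p\ne1,2,\infty$.

\begin{thebibliography}{99}

\bibitem{ABG} N. Asmar, E. Berkson and T. A. Gillespie, {\it On Jodeit's multiplier extension theorems}, J. Anal. Math. {\bf 64} (1994), 337--345.

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, {\it Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. {\bf 115} (1994), 463--482.

\bibitem{BPW} E. Berkson, M. Paluszy\'nski and G. Weiss, {\it Transference couples and their applications to convolution operators and maximal operators},
Lecture Notes in Pure and Appl. Math. {\bf 175}, Dekker, New York, 1996, 69--84.

\bibitem{CPPR} M. Caspers, J. Parcet, M. Perrin and \'E. Ricard, {\it Noncommutative de Leeuw theorems}, Forum Math. Sigma {\bf 3} (2015), e21; arXiv:1407.2449.

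\bibitem{FG1} A. Fig\`a-Talamanca and G. I. Gaudry, {\it Extensions of multipliers}, Boll. Un. Mat. Ital. (4) {\bf 3} (1970), 1003--1014.

\bibitem{FG2} A. Fig\`a-Talamanca and G. I. Gaudry, {\it Multipliers of $L^p$ which vanish at infinity}, J. Funct. Anal. {\bf 7} (1971), 475--486.

\bibitem{Go} R. R. Goldberg, {\it Restrictions of Fourier transforms and extension of Fourier sequences}, J. Approx. Theory {\bf 3} (1970), 149--155.

\bibitem{Jo} M. Jodeit, Jr., {\it Restrictions and extensions of Fourier multipliers}, Studia Math. {\bf 34} (1970), 215--226.

\bibitem{dL} K. de Leeuw, {\it On $L_p$ multipliers}, Ann. of Math. (2) {\bf 81} (1965), 364--379.

\bibitem{LT} E. Liflyand and R. Trigub, {\it Wiener algebras and trigonometric series in a coordinated fashion}, arXiv:1910.02777 (2019).

\bibitem{MM} P. Mohanty and S. Madan, {\it Summability kernels for $L^p$ multipliers}, J. Fourier Anal. Appl. {\bf 9} (2003), 127--140; arXiv:math/0201086.

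\bibitem{Sa} S. Saeki, {\it Translation invariant operators on groups}, T\^ohoku Math. J. (2) {\bf 22} (1970), 409--419.

\end{thebibliography}

\end{document}
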